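\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Modstar}{\mathsf{Mod}^{*}}
\newcommand{\ModS}{\mathsf{Mod}^{\mathrm{Su}}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Su}{\widetilde{\Omega}}
\newcommand{\PL}{\mathcal{P}_{\textit{\l}}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[Reduced models of left variable inclusion logics]{Reduced models of logics of left variable inclusion: a short proof}
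\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03G27. Secondary: 03G25.}
\keywords{P\l onka sums, variable inclusion, Suszko congruence, abstract algebraic logic}

\begin{abstract}
Bonzio, Moraschini and Pra Baldi described, by means of P\l onka sums, the Suszko reduced models of the left variable inclusion companion of a finitary equivalential logic with a partition function. We give a short proof of their theorem by computing the Suszko congruence of a P\l onka sum. The computation does not use equivalentiality, so it describes the reduced models for every finitary logic with a partition function. We also include direct proofs of their completeness and axiomatization theorems.
\end{abstract}

\maketitle

\section{Introduction}

Every propositional logic $\vdash$ contains a logic $\vdash^{l}$, its \emph{left variable inclusion companion}, in which a premise counts only if all its variables occur in the conclusion:
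\[
\Gamma\vdash^{l}\varphi\iff\Gamma_{\varphi}\vdash\varphi,
\quad\text{where }\Gamma_{\varphi}\coloneqq\{\gamma\in\Gamma:\Var(\gamma)\subseteq\Var(\varphi)\}.
\]

The best known instance is paraconsistent weak Kleene logic PWK \cite{Hallden}, the companion of classical logic \cite{CC}. Its matrix is the two-element Boolean one with a designated infectious value added. Infectious values are studied more generally in \cite{CMF,CFS}. In universal algebra they appear as the absorbing elements in the subdirect decomposition of P\l onka sums \cite{Plonka}, due to Lakser, Padmanabhan and Platt \cite{LPP}.

P\l onka sums were applied to PWK in \cite{BGPP}, and to arbitrary companions by Bonzio, Moraschini and Pra Baldi \cite{BMP}. The latter proved that $\vdash^{l}$ is complete with respect to the P\l onka sums of models of $\vdash$, and axiomatized $\vdash^{l}$ when $\vdash$ is finitary and has a partition function. Their work culminates in a description of the Suszko reduced models of $\vdash^{l}$ when $\vdash$ is also equivalential \cite[Thms.~31 and 38]{BMP}. This description is our main subject.

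Its original proof has three stages.\footnote{We know of no shorter proof than that of \cite{BMP}. The subject is also covered by the monograph \cite{BPP}, whose text we have not been able to compare. Results of \cite{BMP} are numbered as in the arXiv version.} A long case analysis, with polynomial functions and several families of filters, decides when a sum of reduced models is reduced \cite[Thm.~28]{BMP}. A second argument treats the fibers of Leibniz reduced models \cite[Lemma~29]{BMP}. A third passes from these to Suszko reduced models, using subdirect products, the commutation of P\l onka sums with class operators, and the closure properties of the reduced models of equivalential logics \cite[Cor.~30]{BMP}.

We replace all three stages by one formula. A P\l onka sum maps homomorphically into each of its fibers extended by an infectious value. We show that its Suszko congruence is the intersection of the pullbacks, along these maps, of the Suszko congruences of the non-trivial fibers (Theorem~\ref{thm:formula}). Asking when this intersection is the identity describes the reduced models for all finitary logics with a partition function (Corollary~\ref{cor:general}), and the theorem of \cite{BMP} is a special case (Theorem~\ref{thm:main} and Corollary~\ref{cor:inconsistency}). As far as we know, the formula and the general description are new. Arbitrary congruences of P\l onka sums have recently been characterized in \cite{BZ}, but we do not need that result.

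On the way we prove the completeness theorem (Section~\ref{sec:companion}), where we only reorganize an argument that was already short, and we give a syntactic proof of the axiomatization theorem (Section~\ref{sec:partition}). No result of \cite{BMP} is assumed. Beyond the basics of matrix semantics we use two classical facts, Lemma~\ref{lem:identities} and Theorem~\ref{thm:plonka}, on which \cite{BMP} relies as well.

\section{Preliminaries}

\subsection*{Abstract algebraic logic}

Our reference is \cite{Font}. As in \cite{BMP}, the language is arbitrary but has no constants, and a \emph{logic} is a substitution invariant consequence relation on the formulas over countably many variables. It is \emph{finitary} if every consequence of a set follows from a finite subset.

A \emph{matrix} is an algebra $\A$ with a set $F\subseteq A$ of designated elements. The matrix $\pair{\A,F}$ is \emph{trivial} if $F=A$, whereas the algebra $\A$ is \emph{trivial} if it has one element. A valuation \emph{refutes} the rule $\Gamma\rhd\varphi$ if it designates all of $\Gamma$ but not $\varphi$. When no rule valid in $\vdash$ is refuted in $\pair{\A,F}$, we call $\pair{\A,F}$ a \emph{model} of $\vdash$ and $F$ a \emph{$\vdash$-filter}. Intersections of $\vdash$-filters, and their preimages under homomorphisms, are $\vdash$-filters. A logic is \emph{complete} with respect to a class of matrices if its valid rules are exactly those refuted in no member of the class.

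A congruence is \emph{compatible} with $F$ if $F$ is a union of its classes. The \emph{Leibniz congruence} $\Omega^{\A}F$ is the largest congruence of $\A$ compatible with $F$. The \emph{Suszko congruence} $\Su^{\A}_{\vdash}F$ is the largest one compatible with every $\vdash$-filter containing $F$. We write $\Mod(\vdash)$ for the class of models of $\vdash$. Its subclasses $\Modstar(\vdash)\subseteq\ModS(\vdash)$ consist of the \emph{Leibniz reduced} and the \emph{Suszko reduced} models, those in which the respective congruence is the identity. The logic is complete with respect to each of the three classes. The algebras underlying the members of $\ModS(\vdash)$ form the class $\Alg(\vdash)$.

\begin{lemma}[{\cite[Lemma 5.74(1) and Thm.~5.76]{Font}}]\label{lem:identities}
An identity $\epsilon\approx\delta$ holds in $\Alg(\vdash)$ if and only if $\chi(\epsilon,\vec z\,)$ and $\chi(\delta,\vec z\,)$ are interderivable in $\vdash$ for every formula $\chi(v,\vec z\,)$.
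\end{lemma}

We call $\vdash$ \emph{equivalential} if some set of formulas $\Delta(x,y)$ satisfies
\begin{equation}\label{eq:equivalential}
\Omega^{\A}F=\{\pair{a,b}:\Delta^{\A}(a,b)\subseteq F\}
\quad\text{for all }\pair{\A,F}\in\Mod(\vdash).
\end{equation}

\subsection*{P\l onka sums}

A \emph{directed system of algebras} is a family of disjoint algebras $\A_i$, its \emph{fibers}, indexed by a join-semilattice $I$, with homomorphisms $f_{ij}\colon\A_i\to\A_j$ for $i\leq j$ such that $f_{ii}$ is the identity and $f_{jk}\circ f_{ij}=f_{ik}$. We write $|a|=i$ when $a\in A_i$. The \emph{P\l onka sum} of the system is the algebra $\A$ on $\bigcup_iA_i$ with operations
\begin{equation}\label{eq:sum}
g^{\A}(a_1,\dots,a_n)=g^{\A_j}\bigl(f_{|a_1|,j}(a_1),\dots,f_{|a_n|,j}(a_n)\bigr),
\end{equation}
where $j=|a_1|\vee\dots\vee|a_n|$. The fibers are subalgebras of $\A$. By induction, \eqref{eq:sum} extends to every formula $g$ in which all $n$ variables occur.

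A \emph{directed system of matrices} $X$ has, in addition, sets $F_i\subseteq A_i$ with $f_{ij}[F_i]\subseteq F_j$, and its sum is $\PL(X)\coloneqq\pair{\A,\bigcup_iF_i}$ \cite{BMP}. We always use these letters for the data of $X$. The sums of systems of (copies of) members of a class $\mathsf M$ form the class $\PL(\mathsf M)$.

Throughout, $x\cdot y$ is a formula whose variables are exactly $x$ and $y$, and unbracketed products associate to the left. It is a \emph{partition function} on an algebra if the following identities hold there, for all basic operations $g$:
\begin{enumerate}[label=(P\arabic*)]
\item $x\cdot x\approx x$;
\item $x\cdot(y\cdot z)\approx(x\cdot y)\cdot z$;
\item $x\cdot(y\cdot z)\approx x\cdot(z\cdot y)$;
\item $g(x_1,\dots,x_n)\cdot y\approx g(x_1\cdot y,\dots,x_n\cdot y)$;
\item $y\cdot g(x_1,\dots,x_n)\approx y\cdot x_1\cdots x_n$.
\end{enumerate}

\begin{theorem}[{P\l onka \cite[Thm.~II]{Plonka}; see also \cite{PR}}]\label{thm:plonka}
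If $x\cdot y$ is a partition function on $\A$, then $\A$ is a P\l onka sum of algebras satisfying $x\cdot y\approx x$.
\end{theorem}

In any P\l onka sum of algebras satisfying $x\cdot y\approx x$, equation \eqref{eq:sum} gives
\begin{equation}\label{eq:dot}
a\cdot b=f_{|a|,\,|a|\vee|b|}(a).
\end{equation}

\section{The companion of a logic and infectious values}\label{sec:companion}

Let $\B^{+}$ be the algebra $\B$ with a new element $\infty$, which is the value of every operation having $\infty$ among its arguments. For a subset $H$ and a congruence $\theta$ of $\B$, put
\[
H^{+}\coloneqq H\cup\{\infty\},\qquad
\theta^{+}\coloneqq\theta\cup\{\pair{\infty,\infty}\}.
\]
Then $\theta^{+}$ is a congruence of $\B^{+}$. The matrix $\pair{\B^{+},H^{+}}$ is the P\l onka sum of $\pair{\B,H}$ and, above it, the one-element trivial matrix $\pair{\mathbf 1,\{1\}}$.

The next fact is well known; compare \cite{CC,CMF} and the proof of \cite[Thm.~14]{BMP}.

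\begin{lemma}\label{lem:plus}
If $\vdash$ is complete with respect to $\mathsf M$, then $\vdash^{l}$ is complete with respect to $\{\pair{\B^{+},H^{+}}:\pair{\B,H}\in\mathsf M\}$. In particular, $H^{+}$ is a $\vdash^{l}$-filter whenever $H$ is a $\vdash$-filter.
\end{lemma}

\begin{proof}
A formula takes the value $\infty$ exactly when one of its variables does. So a valuation refuting $\Gamma\rhd\varphi$ in $\pair{\B^{+},H^{+}}$ maps $\Var(\varphi)$ into $B$, and these values refute $\Gamma_{\varphi}\rhd\varphi$ in $\pair{\B,H}$. Conversely, a valuation refuting $\Gamma_{\varphi}\rhd\varphi$ in $\pair{\B,H}$ refutes $\Gamma\rhd\varphi$ in $\pair{\B^{+},H^{+}}$ once the variables outside $\varphi$ are sent to $\infty$. For the last claim take $\mathsf M=\Mod(\vdash)$.
\end{proof}

Our tool is a family of maps familiar from the subdirect decomposition of strong semilattices of semigroups and of P\l onka sums (cf.\ \cite{LPP}). Given $\pair{\A,F}=\PL(X)$ and $k\in I$, define $r_k\colon\A\to\A_k^{+}$ by
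\[
r_k(a)\coloneqq
\begin{cases}
f_{|a|,k}(a)&\text{if }|a|\leq k,\\
\infty&\text{otherwise.}
\end{cases}
\]
This is a homomorphism by \eqref{eq:sum}, since a join lies below $k$ exactly when all its terms do. It is the identity on $A_k$. Moreover,
\begin{equation}\label{eq:F}
F=\bigcap_{k\in I}r_k^{-1}[F_k^{+}].
\end{equation}
Here $\subseteq$ holds because $f_{ik}[F_i]\subseteq F_k$, and $\supseteq$ follows by testing an element $a$ at $k=|a|$.

\begin{theorem}[{\cite[Lemma 13 and Thm.~14]{BMP}}]\label{thm:completeness}
Every P\l onka sum of models of a logic $\vdash$ is a model of $\vdash^{l}$. If $\vdash$ is complete with respect to a class $\mathsf M$ containing $\pair{\mathbf 1,\{1\}}$, such as $\Mod(\vdash)$, $\Modstar(\vdash)$ or $\ModS(\vdash)$, then $\vdash^{l}$ is complete with respect to $\PL(\mathsf M)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:plus}, the right side of \eqref{eq:F} is an intersection of preimages of $\vdash^{l}$-filters. This proves the first claim. The second follows from the first and the same lemma, since $\pair{\B^{+},H^{+}}\in\PL(\mathsf M)$ for all $\pair{\B,H}\in\mathsf M$.
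\end{proof}

\section{Partition functions and axiomatizations}\label{sec:partition}

\begin{definition}[{\cite[Def.~16]{BMP}}]\label{def:partition}
The formula $x\cdot y$ is a \emph{partition function for} $\vdash$ if $x\vdash x\cdot y$ and (P1)--(P5) hold in $\Alg(\vdash)$.
\end{definition}

A partition function lets us insert the variables of the premises into a conclusion. We take this idea, and the next lemma, from \cite[Thm.~20 and Lemma~22]{BMP}.

\begin{lemma}\label{lem:filters}
Let $\vdash$ be a finitary logic with a partition function $x\cdot y$, and let $G$ be a $\vdash^{l}$-filter on a P\l onka sum of algebras $\A_i$ satisfying $x\cdot y\approx x$. Then the matrices $\pair{\A_i,G\cap A_i}$, with the maps $f_{ij}$, form a directed system of models of $\vdash$.
\end{lemma}

\begin{proof}
If $a\in G\cap A_i$, $i\leq j$ and $b\in A_j$, then $f_{ij}(a)=a\cdot b\in G$, because $x\vdash^{l}x\cdot y$. If $\gamma_1,\dots,\gamma_n\vdash\varphi$ with $n\geq0$, then
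\[
\gamma_1,\dots,\gamma_n\vdash^{l}\varphi\cdot\gamma_1\cdots\gamma_n,
\]
and in $\A_i$ this conclusion takes the same values as $\varphi$. Since $\vdash$ is finitary, $G\cap A_i$ is a $\vdash$-filter on $\A_i$.
\end{proof}

The rest of this section is not needed in Section~\ref{sec:reduced}.

\begin{definition}[{\cite[Def.~23]{BMP}}]
Let $\mathcal H$ be a Hilbert-style calculus whose rules have finitely many premises. The calculus $\mathcal H^{l}$ consists of:
\begin{enumerate}[label=(H\arabic*)]
\item the axioms of $\mathcal H$;
\item the rule $\gamma_1,\dots,\gamma_n\rhd\psi\cdot(\gamma_1\cdot(\gamma_2\cdot(\cdots\gamma_n)))$, for each rule $\gamma_1,\dots,\gamma_n\rhd\psi$ of $\mathcal H$ with $n\geq1$;
\item the rule $x\rhd x\cdot y$;
\item the rule $\chi(\epsilon,\vec z\,)\rhd\chi(\delta,\vec z\,)$ and its converse, for each formula $\chi(v,\vec z\,)$ and each identity $\epsilon\approx\delta$ among (P1)--(P5).
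\end{enumerate}
\end{definition}

The proof of the next theorem in \cite{BMP} goes through reduced models. We translate derivations instead. The initial removal of extra variables is a standard device, used for instance in \cite[Section~3]{BC}.

\begin{theorem}[{\cite[Thm.~24]{BMP}}]\label{thm:hilbert}
If such a calculus $\mathcal H$ axiomatizes a logic $\vdash$ with a partition function $x\cdot y$, then $\mathcal H^{l}$ axiomatizes $\vdash^{l}$.
\end{theorem}

\begin{proof}
Each rule of $\mathcal H^{l}$ is valid in $\vdash$ (for (H4), by Lemma~\ref{lem:identities}), and its conclusion contains the variables of its premises. So it is valid in $\vdash^{l}$.

Conversely, take an $\mathcal H$-derivation of $\varphi$ from $\Gamma_{\varphi}$. Substituting a variable of $\varphi$ for all variables outside $\varphi$, we may assume that only variables of $\varphi$ occur in it. Write $\alpha\equiv\beta$ if $\alpha\approx\beta$ follows equationally from (P1)--(P5). Such formulas are interderivable by repeated use of (H4). Let $\tau$ be the substitution sending each variable $x$ to $x\cdot\varphi$. Then
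\[
\tau(\alpha)\equiv\alpha\cdot\varphi,
\qquad\text{and}\qquad
\alpha\cdot\beta\cdot\varphi\equiv\alpha\cdot\varphi
\ \text{ if }\Var(\beta)\subseteq\Var(\varphi).
\]
The first relation follows from (P4) by induction on $\alpha$, and the second from Theorem~\ref{thm:plonka} and \eqref{eq:dot}.

We show by induction that $\mathcal H^{l}$ derives $\psi\cdot\varphi$ from $\Gamma$ for each line $\psi$ of the derivation. For premises and axioms use (H1) and (H3). Suppose that $\psi$ is inferred from $\gamma_1,\dots,\gamma_n$, and put $\beta=\gamma_1\cdot(\gamma_2\cdot(\cdots\gamma_n))$. The formulas $\tau(\gamma_m)\equiv\gamma_m\cdot\varphi$ are derivable, so (H2) yields $\tau(\psi\cdot\beta)\equiv\psi\cdot\beta\cdot\varphi\equiv\psi\cdot\varphi$. At the last line we obtain $\varphi\cdot\varphi\equiv\varphi$.
\end{proof}

\section{The Suszko congruence and reduced models of $\vdash^{l}$}\label{sec:reduced}

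For a directed system $X$ of models of $\vdash$, we put
\[
N\coloneqq\{k\in I:F_k\neq A_k\},\qquad
\theta_k\coloneqq\Su^{\A_k}_{\vdash}F_k .
\]
The central observation is that the Suszko congruence decomposes just as the filter does in \eqref{eq:F}, once the trivial fibers are left out.

\begin{theorem}\label{thm:formula}
Let $\vdash$ be a finitary logic with a partition function $x\cdot y$, let $X$ be a directed system of models of $\vdash$ satisfying $x\cdot y\approx x$, and let $\pair{\A,F}=\PL(X)$. Then
\[
\Su^{\A}_{\vdash^{l}}F=\bigcap_{k\in N}r_k^{-1}[\theta_k^{+}],
\]
where an empty intersection means $A\times A$.
\end{theorem}

\begin{proof}
Call the left side $\theta$ and the right side $\eta$. Both are congruences.

To prove $\eta\subseteq\theta$, let $G\supseteq F$ be a $\vdash^{l}$-filter, $a\in G$ and $\pair{a,b}\in\eta$. We must show that $b\in G$. Put $k=|b|$. If $k\notin N$, then $b\in F\subseteq G$. Otherwise $\pair{r_k(a),b}\in\theta_k^{+}$, so $|a|\leq k$ and $\pair{r_k(a),b}\in\theta_k$. By Lemma~\ref{lem:filters}, $G\cap A_k$ is a $\vdash$-filter containing $F_k$ and $r_k(a)$. Hence it contains $b$.

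To prove $\theta\subseteq\eta$, fix $k\in N$. For each $\vdash$-filter $H\supseteq F_k$ on $\A_k$, the set $r_k^{-1}[H^{+}]$ is a $\vdash^{l}$-filter containing $F$, by Lemma~\ref{lem:plus} and \eqref{eq:F}. So $\theta$ is compatible with it. As this set meets $A_k$ in $H$, the restriction of $\theta$ to $\A_k$ is compatible with every such $H$, and is therefore contained in $\theta_k$.

Now choose $c\in A_k\smallsetminus F_k$. By \eqref{eq:dot}, $r_k(c\cdot a)$ equals $c$ if $|a|\leq k$, and $\infty$ otherwise. Thus
\[
c\cdot a\in r_k^{-1}[F_k^{+}]\iff|a|\nleq k .
\]
Let $\pair{a,b}\in\theta$. Since $\pair{c\cdot a,c\cdot b}\in\theta$, either neither or both of $|a|,|b|$ lie below $k$. In the first case $r_k(a)=r_k(b)=\infty$. In the second, $\pair{r_k(a),r_k(b)}=\pair{a\cdot c,b\cdot c}$ belongs to the restriction of $\theta$ to $\A_k$, hence to $\theta_k$.
\end{proof}

\begin{corollary}\label{cor:general}
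Let $\vdash$ be a finitary logic with a partition function $x\cdot y$. The Suszko reduced models of $\vdash^{l}$ are exactly the matrices $\PL(X)$, where $X$ is a directed system of models of $\vdash$ satisfying $x\cdot y\approx x$ such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item if $i<j$, there is $k\in N$ with $i\leq k$ and $j\nleq k$;
\item if $a,b\in A_i$ are distinct, there is $k\geq i$ with $\pair{f_{ik}(a),f_{ik}(b)}\notin\theta_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of (P1)--(P5) has the same variables on both sides, so the interderivabilities of Lemma~\ref{lem:identities} pass from $\vdash$ to $\vdash^{l}$. Hence (P1)--(P5) hold in $\Alg(\vdash^{l})$. By Theorem~\ref{thm:plonka} and Lemma~\ref{lem:filters}, every member of $\ModS(\vdash^{l})$ is then a sum of models of $\vdash$ satisfying $x\cdot y\approx x$. All such sums are models of $\vdash^{l}$ by Theorem~\ref{thm:completeness}. It remains to see when the intersection $\eta$ in Theorem~\ref{thm:formula} is the identity.

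Since $\theta_k$ is the total relation for $k\notin N$, condition (S2) says that $\eta$ is the identity on each fiber. Condition (S1) says that $\eta$ relates no elements of different fibers. Indeed, if (S1) fails for $i<j$, then $\pair{a,f_{ij}(a)}\in\eta$ for every $a\in A_i$. If (S1) holds and, say, $|b|\nleq|a|$, apply it to $|a|<|a|\vee|b|$. This gives $k\in N$ with $r_k(a)\neq\infty=r_k(b)$, so $\pair{a,b}\notin\eta$.
\end{proof}

\subsection{Equivalential logics}

For these logics, reduced models satisfy $x\cdot y\approx x$ automatically. This needs an argument, as the Appendix shows.

\begin{lemma}\label{lem:projection}
If $\vdash$ is equivalential with a partition function $x\cdot y$, and $\pair{\B,H}\in\Modstar(\vdash)$, then $\B$ satisfies $x\cdot y\approx x$.
\end{lemma}

\begin{proof}
Decompose $\B$ by Theorem~\ref{thm:plonka}. Let $a,b\in B$ and $\delta(x,y)\in\Delta$. If $x$ occurs in $\delta$, then $\delta(a\cdot b,a)=\delta(a\cdot b,a\cdot b)$ by \eqref{eq:sum} and \eqref{eq:dot}. If not, $\delta(a\cdot b,a)=\delta(a,a)$. Both values lie in $H$, by \eqref{eq:equivalential} and reflexivity. So $\pair{a\cdot b,a}\in\Omega^{\B}H$, which is the identity.
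\end{proof}

We can now read off the main theorem.

\begin{theorem}[{\cite[Thm.~31]{BMP}}]\label{thm:main}
For a finitary equivalential logic $\vdash$ with a partition function and a matrix $\pair{\A,F}$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pair{\A,F}\in\ModS(\vdash^{l})$.
\item $\pair{\A,F}=\PL(X)$ for a directed system $X$ of members of $\Modstar(\vdash)$ with this property: whenever $i<j$ and the matrix $\pair{\A_i,F_i}$ is trivial, there is $k$ such that $i\leq k$, $j\nleq k$ and the algebra $\A_k$ is non-trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
We translate the conditions of Corollary~\ref{cor:general} on a directed system $X$ of models of $\vdash$. By \eqref{eq:equivalential}, the Leibniz congruence grows with the filter, so
\[
\theta_i=\Omega^{\A_i}F_i=\{\pair{a,b}:\Delta^{\A_i}(a,b)\subseteq F_i\}.
\]
As $f_{ik}[F_i]\subseteq F_k$, the map $f_{ik}$ sends $\theta_i$ into $\theta_k$. Hence (S2) says that each $\theta_i$ is the identity, that is, that all fibers belong to $\Modstar(\vdash)$. In that case they satisfy $x\cdot y\approx x$ by Lemma~\ref{lem:projection}.

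For such a system, (S1) is the property in (ii). Indeed, if $i\in N$, then (S1) is witnessed by $k=i$. If $i\notin N$ and $k\geq i$, then $F_k\supseteq f_{ik}[A_i]$ is non-empty, and a reduced matrix with a non-empty filter is non-trivial exactly when its algebra is.
\end{proof}

\subsection{Inconsistency terms}

A set of \emph{inconsistency terms} for $\vdash$ is a set of formulas each of whose substitution instances entails every formula.

\begin{corollary}[{\cite[Thm.~38]{BMP}}]\label{cor:inconsistency}
Let $\vdash$ be a finitary equivalential logic with a partition function and a set of inconsistency terms. Then $\ModS(\vdash^{l})$ consists of the P\l onka sums of directed systems in $\Modstar(\vdash)$ that contain at most one trivial matrix.
\end{corollary}

\begin{proof}
By the preceding proof, it suffices to show that (S1) holds exactly when at most one index lies outside $N$. Identifying variables, we get a set $\Sigma(x)$ with $\Sigma(x)\vdash y$. If $i\notin N$ and $i\leq k$, then $f_{ik}[A_i]$ is a subuniverse contained in $F_k$, and evaluating $x$ in it gives $F_k=A_k$. So $I\smallsetminus N$ is an upset, and (S1) says that no index outside $N$ has an index strictly above it. As $I$ has joins, this means that the upset has at most one element.
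\end{proof}

\section*{Appendix}

The hypothesis $x\cdot y\approx x$ cannot be removed from Theorem~\ref{thm:formula}, even when the fibers are Suszko reduced.

\begin{example}
Let $\vdash$ be PWK, so that ${\vdash^{l}}={\vdash}$. It has the partition function $x\wedge(x\vee y)$: this formula follows from $x$, and (P1)--(P5) are inherited from classical logic as in the proof of Corollary~\ref{cor:general}. Let $\mathbf 2$ be the two-element Boolean algebra. The model $\pair{\mathbf 2^{+},\{1,\infty\}}$ is non-trivial, and it is Leibniz reduced because negation distinguishes $1$ from $\infty$.

Let $X$ consist of two copies of this model, joined by the isomorphism between them. Then (S1) and (S2) hold. However, the two copies of $\infty$ are designated in $\PL(X)$, and any operation with an argument among them takes its value among them. Identifying them therefore gives a congruence compatible with every larger filter, and $\PL(X)\notin\ModS(\vdash^{l})$.
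\qed
\end{example}

In \cite[Thm.~28]{BMP}, the property in Theorem~\ref{thm:main}(ii) is said to characterize the reduced sums of Suszko reduced models of any logic with a partition function. The example shows that one must add that the fibers satisfy $x\cdot y\approx x$, as the proof given there tacitly assumes. With this addition the statement also follows from our proofs, even without finitarity. For a given system, finitarity serves only to pass from $r_k(a)\in G$ to $b\in G$ in Theorem~\ref{thm:formula}, and $r_k(a)=b$ when $\theta_k$ is the identity. By Lemma~\ref{lem:projection}, the omission does not affect \cite[Thms.~31 and 38]{BMP}.

\begin{thebibliography}{99}

\bibitem{BC}
S.~S. Basu and M.~K. Chakraborty.
\newblock Restricted rules of inference and paraconsistency.
\newblock {\em Logic Journal of the IGPL}, doi:10.1093/jigpal/jzab019. arXiv:2001.01088.

\bibitem{BGPP}
S.~Bonzio, J.~Gil-F\'erez, F.~Paoli, and L.~Peruzzi.
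\newblock On paraconsistent weak Kleene logic: axiomatization and algebraic analysis.
\newblock {\em Studia Logica}, 105(2):253--297, 2017.

\bibitem{BMP}
S.~Bonzio, T.~Moraschini, and M.~Pra~Baldi.
\newblock Logics of left variable inclusion and P\l onka sums of matrices.
\newblock {\em Archive for Mathematical Logic}, 60:49--76, 2021. arXiv:1804.08897.

\bibitem{BPP}
S.~Bonzio, F.~Paoli, and M.~Pra~Baldi.
\newblock {\em Logics of Variable Inclusion}, volume~59 of {\em Trends in Logic}.
\newblock Springer, 2022.

\bibitem{BZ}
S.~Bonzio and G.~Zecchini.
\newblock On some algebraic properties of P\l onka sums and regularized varieties.
\newblock arXiv:2602.06188, 2026.

\bibitem{CMF}
C.~Caleiro, S.~Marcelino, and P.~Filipe.
\newblock Infectious semantics and analytic calculi for even more inclusion logics.
\newblock In {\em IEEE International Symposium on Multiple-Valued Logic}, 2020.

\bibitem{CC}
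R.~Ciuni and M.~Carrara.
\newblock Characterizing logical consequence in paraconsistent weak Kleene.
\newblock In {\em New Directions in Logic and the Philosophy of Science}, pages 165--176. College Publications, 2016.

\bibitem{CFS}
R.~Ciuni, T.~M. Ferguson, and D.~Szmuc.
\newblock Logics based on linear orders of contaminating values.
\newblock {\em Journal of Logic and Computation}, 29(5):631--663, 2019.

\bibitem{Font}
J.~M. Font.
\newblock {\em Abstract Algebraic Logic: An Introductory Textbook}.
\newblock College Publications, 2016.

\bibitem{Hallden}
S.~Halld\'en.
\newblock {\em The Logic of Nonsense}.
\newblock Uppsala Universitets \AA rsskrift, 1949.

\bibitem{LPP}
H.~Lakser, R.~Padmanabhan, and C.~R. Platt.
\newblock Subdirect decomposition of P\l onka sums.
\newblock {\em Duke Mathematical Journal}, 39:485--488, 1972.

\bibitem{Plonka}
J.~P\l onka.
\newblock On a method of construction of abstract algebras.
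\newblock {\em Fundamenta Mathematicae}, 61(2):183--189, 1967.

\bibitem{PR}
J.~P\l onka and A.~Romanowska.
\newblock Semilattice sums.
\newblock In {\em Universal Algebra and Quasigroup Theory}, pages 123--158. Heldermann, 1992.

\end{thebibliography}

\end{document}
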